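\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\title[Klein-Gordon in the presence of caustics]{The fundamental solution of the Klein-Gordon equation on asymptotically de Sitter spaces with caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\xt}{\tilde{x}}
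\newcommand{\yt}{\tilde{y}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\ttl}{\tilde{t}}
\newcommand{\pd}{\partial}
\newcommand{\extcup}{\mathbin{\bar{\cup}}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\lcf}{\mathrm{lcf}}
\newcommand{\scf}{\mathrm{scf}}
\newcommand{\LC}{\mathrm{LC}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{abstract}
We describe the forward fundamental solution of the Klein-Gordon equation, up to past and future infinity, on every globally hyperbolic asymptotically de Sitter space and for every complex mass. This removes the exclusion of caustics from a theorem of Baskin. We find the optimal index set at the light cone face and show that, outside a discrete set of masses, logarithms are absent there exactly when the metric is even. As an application, we show that the scattering operator is a Fourier integral operator for every mass.
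\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

De Sitter space is the basic model of a universe with positive cosmological constant. An asymptotically de Sitter space is a compact $n$-manifold $X$, with boundary $Y=\{x=0\}$, whose interior carries a Lorentzian metric $g$ resembling the de Sitter metric near $Y$. This paper concerns the forward fundamental solution $E_+$ of $P=\Box-\lambda$ on such a space. For $f\in C_c^\infty(X^\circ)$, the function $u=E_+f$ is determined by
\[
Pu=f,\qquad u=0\ \text{near past infinity}.
\]
We identify $E_+$ with its kernel $E_+(p,\pt)$ relative to the metric density $dg$, and we ask how this kernel behaves when one or both points go to infinity.

In the interior, the structure of $E_+$ is known from the work of Duistermaat and H\"ormander \cite{DH} and of Melrose and Uhlmann \cite{MU}: it is a paired Lagrangian distribution. On de Sitter space itself there are explicit formulas, such as those of Yagdjian and Galstian \cite{YG}. The general theory at infinity began with Vasy \cite{V}, who made two global assumptions:
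\begin{enumerate}
\item[(A1)] $Y$ is the disjoint union of $Y_+$ and $Y_-$, each a union of components of $Y$;
\item[(A2)] every null geodesic tends to $Y_+$ in one direction and to $Y_-$ in the other.
\end{enumerate}
These amount to global hyperbolicity. Put
\[
\nu=\sqrt{\tfrac{(n-1)^2}{4}+\lambda},\quad \Re\nu\geq0,\qquad s_\pm=\tfrac{n-1}{2}\pm\nu .
\]
For real $\lambda$, Vasy proved that smooth solutions of $Pu=0$ have expansions at $Y_\pm$ beginning with $x^{s_\pm}$. He also proved that the scattering operator is a Fourier integral operator if $2\nu\notin\Z$, or if $2\nu$ is odd and the metric is even, and he expected the same in the remaining cases.

Baskin \cite{B} described $E_+$ up to the boundary, for real $\lambda$, under one more assumption:
\begin{enumerate}
\item[(A3)] the forward light cone of each point of $Y_-$ is embedded in $X$ away from its vertex.
\end{enumerate}
He blew up $X\times X$ at the boundary of the diagonal, creating front faces $\ff_\pm$, and at the boundary of the light cone, creating light cone faces $\lcf_\pm$ and a scattering face $\scf$. On this space $E_+$ is the sum of a paired Lagrangian distribution and a polyhomogeneous conormal distribution. Assumption (A3) is restrictive. It excludes conjugate points and crossings of light rays, and de Sitter space itself violates it and is treated separately in \cite{B}. Baskin suggested that (A3) could be removed by combining \cite{V} with \cite{MU}, and left a geometric formulation open.

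Later work has taken other directions. Vasy and Wrochna \cite{VW} studied propagators for even metrics by extending across the boundary. Cicortas \cite{C} proved that the scattering operator for the wave equation on de Sitter space with $n\geq5$ odd, a case in which $\nu\in\Z$, is an isomorphism of Sobolev spaces after a logarithmic renormalization.

We remove (A3). Let
\[
F_1=\{(j,l): j,l\in\N,\ l\leq j\},
\]
and let $F_2$ be the smallest index set containing $(s_+,0)$ and $(s_-,0)$ and, if $2\nu\in\Z$, also $(s_+,1)$. As usual, $(z,l)$ stands for a term $x^z(\log x)^l$, and we write $\N$ for the index set of smooth functions. Our main result follows; its precise form is given in Theorems~\ref{thm:phase}, \ref{thm:double} and \ref{thm:front}.

\begin{thm}
\label{thm:main}
Let $(X,g)$ be an asymptotically de Sitter space satisfying (A1) and (A2), with time function $t$, and let $\lambda\in\C$. Then $E_+=1_{\{t>\ttl\}}G$, where $G$ is a Lagrangian distribution associated to the null geodesic flow. Its phase functions are smooth up to the boundary of $X\times X$. Its amplitudes are polyhomogeneous, with explicit index sets, on the space obtained by blowing up the corners where the boundary of $X\times X$ meets infinite frequency.

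Near every pair of points of $X$ that are not conjugate along a null geodesic, $E_+$ also has a description of Baskin's type. It is paired Lagrangian at the diagonal, smoothly down to the front faces, and each sheet of the light cone contributes a polyhomogeneous conormal distribution on the corresponding blow-up of $X\times X$. If (A3) holds, this description is global and the index set at $\lcf_\pm$ is $F_1$.
\end{thm}

At an interior conjugate pair $E_+$ is not conormal to a hypersurface (Remark~\ref{rem:conj}), so the oscillatory integrals cannot be dispensed with. The theorem also improves on \cite{B} when (A3) holds. In our normalization, the index set obtained for $E_+$ at $\lcf_\pm$ in \cite[Section 15]{B} is $F_1-1$, one order worse than that of the parametrix constructed there.

The next theorem shows that $F_1$ is optimal and explains where its logarithms come from. Write $g=x^{-2}(-dx^2+h)$ near $Y_+$, with $h\sim h_0+xh_1+\cdots$. Following the terminology of Guillarmou \cite{Gu} in the Riemannian case, we call $g$ \emph{even} at $Y_+$ if $h_j=0$ for all odd $j$. For an $h_0$-unit vector $\omega$ tangent to $Y_+$, set
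\[
\kappa(\omega)=\tfrac{n-2}{4}\tr_{h_0}h_1+\tfrac12\left(\tfrac14-\nu^2\right)h_1(\omega,\omega).
\]

\begin{thm}
\label{thm:logs}
Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] Along a null geodesic reaching $Y_+$ with spatial direction $\omega$, the term $x^0$ occurs in the conormal symbol of $E_+$ at $\lcf_+$. If $\kappa(\omega)\neq0$, then so does $x^j(\log x)^j$ for every $j$, and $F_1$ cannot be replaced by a smaller index set.
\item[(b)] If $g$ is even at $Y_+$, then $F_1$ may be replaced by $\N$ at $\lcf_+$, for every $\lambda$.
\item[(c)] If $\nu^2-\frac14\notin\Z$ and $g$ is not even at $Y_+$, then logarithms occur in the conormal symbol of $E_+$ at $\lcf_+$.
\end{enumerate}
\end{thm}

Some restriction on $\nu$ is needed in (c), since for $n=2$ and $\lambda=0$ the equation is conformally invariant.

As an application we treat the cases left open by Vasy. For a smooth solution of $Pu=0$ and either end $Y_\pm$, let $u_+$ be the coefficient of $x^{s_+}$ and let $u_-$ be the coefficient of $x^{s_-}$ (of $x^{s_+}\log x$ if $\nu=0$). With $\langle D\rangle=(1+\Delta_{h_0})^{1/2}$, define the data of $u$ at that end by
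\[
\cD u=\bigl(\langle D\rangle^{\nu}u_-,\ \langle D\rangle^{-\nu}u_+-\gamma_\nu\langle D\rangle^{\nu}\log\langle D\rangle\,u_-\bigr).
\]
Here $\gamma_0=1$, $\gamma_\nu=-2^{1-2\nu}/(\nu!(\nu-1)!)$ for $\nu=1,2,\dots$, and $\gamma_\nu=0$ otherwise. The logarithmic correction is of the kind introduced in \cite{C}.

\begin{thm}
\label{thm:scattering}
Assume (A1) and (A2), and let $\lambda\in\C$. The scattering operator $\cS=\cD_{Y_+}\cD_{Y_-}^{-1}$ is a Fourier integral operator of order $0$, associated to the bicharacteristic flow from $Y_-$ to $Y_+$ in the two halves of the characteristic set. It is an isomorphism $H^k(Y_-)^2\to H^k(Y_+)^2$ for every $k\in\R$.
\end{thm}

The proofs rest on a factorization. We write solutions as $A_\pm(t)W_\pm(t)$, where $W_\pm$ are the half-wave propagators of the conformal metric $x^2g$ and $A_\pm$ are pseudodifferential. The caustics are carried by $W_\pm$, which is smooth across the boundary. The behavior at infinity is carried by $A_\pm$, which is constructed in phase space, where caustics do not arise. Amplitudes depending on the product of time and frequency go back to work on Fuchsian hyperbolic equations, notably the local parametrix of Bove, Lewis and Parenti \cite{BLP}. Polyhomogeneous symbols on blown-up frequency spaces are used for elliptic problems by Usula \cite{U}. The order in which we remove errors, and the count of logarithms in the transport equations, follow \cite{B}.

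The paper has three parts. Sections~\ref{sec:ads}--\ref{sec:blowup} set up the geometry and the symbol calculus. Sections~\ref{sec:outline}--\ref{sec:front} contain the construction and prove Theorem~\ref{thm:main}. Sections~\ref{sec:logs} and \ref{sec:scattering} prove Theorems~\ref{thm:logs} and \ref{thm:scattering}.

\section{Asymptotically de Sitter spaces}
\label{sec:ads}

\begin{defn}
Let $X$ be a compact manifold of dimension $n\geq2$ with boundary $Y$. A Lorentzian metric $g$ on $X^\circ$ is \emph{asymptotically de Sitter} if $g=x^{-2}(-dx^2+h)$ in a collar $[0,\epsilon)_x\times Y$, where $h$ is a smooth family of Riemannian metrics on $Y$.
\end{defn}

Our signs are those of \cite{B}: Laplacians are nonnegative and $\Box=(x\pd_x)^2+x^2\Delta_h+\cdots$.

We assume (A1) and (A2) throughout. They provide a smooth time function $t:X\to[-1,1]$ with spacelike level sets and with $x=1\mp t$ near $Y_\pm$; see \cite{Ge}, \cite[Section 1]{V} and \cite[Section 2]{B}. Conversely, they hold if $X^\circ$ is globally hyperbolic, because a null geodesic then leaves every compact set and $x$ is monotone along it in the collar. The gradient flow of $t$ identifies $X$ with $[-1,1]\times\Sigma$ for a closed manifold $\Sigma$. Extending $x$ by $x^2=-g^{-1}(dt,dt)$, we get
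\[
g=x^{-2}\hat g,\qquad \hat g=-dt^2+h(t).
\]
We extend $h(t)$ smoothly to $t\in\R$. Geodesics and causal relations refer to the globally hyperbolic manifold $(\R\times\Sigma,\hat g)$. A tilde marks the variables of the right factor of $X\times X$.

Fix a positive density $dy$ on $\Sigma$ and write the density of $h(t)$ as $m^2dy$. The operator
\[
Q(t)=(1+m\Delta_{h(t)}m^{-1})^{1/2}
\]
is a smooth family of classical pseudodifferential operators with principal symbol $q=|\eta|_{h(t)}$. It is self-adjoint on $L^2(dy)$ and equal to its transpose $Q^\top$. Conformal covariance of the wave operator gives
\begin{equation}
\label{eq:L}
L:=m\,x^{-\frac n2-1}Px^{\frac n2-1}m^{-1}=\pd_t^2+Q^2+V,
\end{equation}
where $V\in C^\infty(X^\circ)$ is affine in $\lambda$. Applying both sides to $m$, we find that near the boundary
\begin{equation}
\label{eq:V}
V=\frac{\frac14-\nu^2}{x^2}+\frac{n-2}{x}\,\pd_x\log m-\frac{\pd_x^2m}{m}-1 .
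\end{equation}
The indicial operator of $x^2L$ is therefore $(x\pd_x-\frac12)^2-\nu^2$. We set
\[
\cI=F_2+1-\tfrac n2 .
\]
The indicial operator maps formal series with index set $\cI$ onto those with index set $\cI+1$, and its kernel has index set $\cI$.

All constructions below depend smoothly on any additional parameters in the metric, with $\lambda$ fixed. We use this in Section~\ref{sec:front}.

\section{The Cauchy problem}
\label{sec:cauchy}

For real $\lambda$ the next lemma is essentially contained in \cite{V}. We include a proof because we need complex $\lambda$ and parameters.

\begin{lem}
\label{lem:cauchy}
(a) If $u\in C^\infty(X^\circ)$ and $x^2Lu$ is polyhomogeneous with index set $\cI+1$, then $u$ is polyhomogeneous with index set $\cI$. It depends continuously on $Lu$ and on the Cauchy data at $t=0$, and smoothly on parameters.

(b) At either end, a smooth solution of $Lu=0$ is determined by its coefficients of $x^{1/2+\nu}$ and $x^{1/2-\nu}$ (of $x^{1/2}$ and $x^{1/2}\log x$ if $\nu=0$). These may be prescribed freely in $C^\infty(\Sigma)$.
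\end{lem}

\begin{proof}
Near the boundary, let $e_k^2=\|Q^k\pd_xu\|^2+\|Q^{k+1}u\|^2+x^{-2}\|Q^ku\|^2$, with norms in $L^2(\Sigma)$. The coefficient of $x^{-2}$ in \eqref{eq:V} is constant and so commutes with $Q^k$. Differentiating $e_k^2$ therefore gives
\begin{equation}
\label{eq:energy}
|\pd_xe_k|\leq(C/x+C_k)e_k+\|Q^kLu\|,
\end{equation}
with $C$ independent of $k$. By Gronwall's inequality, $e_k=O(x^{-c})$ for some $c>C$ independent of $k$. Derivatives of $u$ in a parameter satisfy the same bound, since the corresponding derivatives of $L$ are operators on $\Sigma$ with $O(x^{-1})$ coefficients. Now write
\[
\bigl((x\pd_x-\tfrac12)^2-\nu^2\bigr)u=x^2Lu+xBu,
\]
where $B$ is a smooth family of differential operators on $\Sigma$. This equation shows that every $(x\pd_x)^ju$ is $O(x^{-c})$ in $C^\infty(\Sigma)$. Suppose $u$ has an expansion with index set $\cI$ up to an error $O(x^s)$. Then the right side has one with index set $\cI+1$ up to $O(x^{s+1})$. Integrating the ordinary differential equation extends the expansion of $u$ up to $O(x^{s+1})$, for $s$ outside a discrete set. Induction proves (a).

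For (b), the two coefficients determine a unique formal solution. If they vanish, then $u=O(x^\infty)$, and integrating \eqref{eq:energy} from $x=0$ gives $u=0$. Given a formal solution, let $u_0$ be a Borel sum of it. Solve $Lv_\delta=Lu_0$ with zero Cauchy data at $x=\delta$. By \eqref{eq:energy}, $v_\delta=O(x^M)$ on $x\geq\delta$ in every Sobolev norm and for every $M$, uniformly in $\delta$. A subsequence converges as $\delta\to0$ to some $v=O(x^\infty)$, and $u_0-v$ is the required solution.
\end{proof}

Let $S(t,\ttl)$ be the family of operators on $\Sigma$ with $LS=0$, and with $S=0$ and $\pd_tS=I$ at $t=\ttl$. Since $dg=x^{-n}m^2\,dt\,dy$, Duhamel's formula reads
\begin{equation}
\label{eq:duhamel}
E_+=1_{\{t>\ttl\}}G,\qquad G=(x\xt)^{\frac n2-1}(m\tilde m)^{-1}S .
\end{equation}
Let $\Phi_0(t)$ and $\Phi_1(t)$ solve $L\Phi_j=0$ with Cauchy data $(I,0)$ and $(0,I)$ at $t=0$. The bilinear form $\int(u\,\pd_tv-v\,\pd_tu)\,dy$ is independent of $t$ for solutions $u,v$. This expresses the inverse of the fundamental matrix through its transpose, and gives
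\begin{equation}
\label{eq:wronskian}
S(t,\ttl)=\Phi_1(t)\Phi_0(\ttl)^\top-\Phi_0(t)\Phi_1(\ttl)^\top .
\end{equation}

\section{The Lagrangian}
\label{sec:lagrangian}

Let $\Lambda$ be the set of $(p,\zeta;\pt,-\tilde\zeta)$ such that $(p,\zeta)$ and $(\pt,\tilde\zeta)$ lie on one null bicharacteristic of $\hat g$. It is a smooth closed conic Lagrangian over $(\R\times\Sigma)^2$, whether or not there are caustics. It has two halves $\Lambda_\pm$, on which the variable dual to $t$ equals $\pm q$. The covectors dual to $y$ and to $\yt$ are both nonzero on $\Lambda$.

Define unitary operators $W_\pm(t)$ by
\[
\pd_tW_\pm=\pm iQW_\pm,\qquad W_\pm(0)=I .
\]
They satisfy $W_\mp^\top=W_\pm^{-1}$. We use the following standard facts \cite{D,H}. Each $W_\pm(t)$ is an elliptic Fourier integral operator of order $0$ associated to the flow of $\pd_t\mp H_q$. If $C$ is a classical pseudodifferential operator of order $-1$, the kernel of $W_\pm(t)CW_\pm(\ttl)^{-1}$ is a classical element of $I^{-3/2}((\R\times\Sigma)^2;\Lambda_\pm)$. Modulo a smooth function, such an element can be written with any family of nondegenerate phase functions that together parametrize $\Lambda_\pm$. The amplitude has order $(n-3-N)/2$ when there are $N$ phase variables.

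The \emph{light cone} $\LC\subset X\times X$ is the set of pairs with $t>\ttl$ that are joined by a null geodesic. Its closure is obtained by adding the diagonal.

\begin{defn}
A pair in $\LC$ is \emph{nonconjugate} if its points are not conjugate along any null geodesic joining them. It is \emph{regular} if, in addition, there is only one such geodesic and no timelike curve joins the points.
\end{defn}

All pairs in $\LC$ close to the diagonal are regular.

\begin{lem}
\label{lem:regular}
Near a nonconjugate pair, $\Lambda$ is the union of the conormal bundles of finitely many hypersurfaces $\{r=0\}$, with $dr$, $dt$ and $d\ttl$ independent. Near a regular pair there is one hypersurface, and the sign of $r$ can be chosen so that $E_+$ is supported in $\{r\geq0\}$. If (A3) holds, every pair in $\LC$ is regular.
\end{lem}

\begin{proof}
Over a nonconjugate pair, the proper map $\Lambda/\R_+\to(\R\times\Sigma)^2$ is an immersion. This gives the hypersurfaces, and the differentials are independent because $d_yr\neq0$.

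The set of causally related pairs is closed, and off the diagonal its boundary consists of pairs joined by null geodesics. Locally, each side of $\{r=0\}$ is therefore contained in this set or disjoint from it. If $(p,\pt)$ is regular, a point slightly in the timelike past of $p$ is not in the causal future of $\pt$. So one side is disjoint from the set, and $E_+$ vanishes there.

Assume (A3). The flowout from a point of $Y_-$ is conormal to the embedded cone at nonconjugate points, hence everywhere by continuity. It is thus open in the conormal bundle, so the generators of the cone have no points conjugate to the vertex and do not meet again in $X$. In a globally hyperbolic spacetime a null cut point is either a conjugate point or such a meeting point \cite[Chapter 9]{BEE}. Hence no timelike curve joins the initial point of a null geodesic on $Y_-$ to a later point of it in $X$, and pairs with $\pt\in Y_-$ are regular. If some other pair $(p,\pt)$ were not regular, continue its geodesic back to $p_0\in Y_-$. A causal curve from $p_0$ through $\pt$ to $p$ could then be deformed to a timelike one \cite[Chapter 10]{ON}, a contradiction.
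\end{proof}

\section{A blow-up in phase space}
\label{sec:blowup}

Let $Z$ be obtained from $[0,1]_x\times[0,1]_{\xt}\times[0,1]_\rho$ by blowing up $\{x=\xt=\rho=0\}$ and then the lifts of $\{x=\rho=0\}$ and $\{\xt=\rho=0\}$. In \cite[Section 9]{B} these blow-ups are made with $\rho$ a defining function of the light cone. For us $\rho$ is the reciprocal of the frequency. The six boundary faces $H$ have the following defining functions $\rho_H$:
\begin{gather*}
\rho_{\lf}=\frac{x}{x+\rho},\qquad \rho_{\rf}=\frac{\xt}{\xt+\rho},\qquad
\rho_\infty=\frac{\rho(x+\xt+\rho)}{(x+\rho)(\xt+\rho)},\\
\rho_{\lcf_+}=\frac{x+\rho}{x+\xt+\rho},\qquad
\rho_{\lcf_-}=\frac{\xt+\rho}{x+\xt+\rho},\qquad \rho_{\scf}=x+\xt+\rho .
\end{gather*}
Let $R_H$ be the sum of $v\pd_v$ over those $v\in\{x,\xt,\rho\}$ that vanish on $H$. In projective coordinates near any corner, $R_H$ is the radial vector field of $H$.

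Functions on $Z$ may depend smoothly on further variables, which we suppress. We write $u=O(w)$ if $u$ and all its derivatives by $x\pd_x$, $\xt\pd_{\xt}$, $\rho\pd_\rho$ and the further variables are bounded by multiples of $w$. For an index set $E$, put
\[
\Pi_{E,M}(R)=\prod_{(z,l)\in E,\ \Re z\leq M}(R-z).
\]
We use the standard characterization of polyhomogeneity by radial vector fields \cite{Ma,Me}. A function $u$ is polyhomogeneous with index sets $E_H$ if and only if there is a $c$ such that $u=O((x\xt\rho)^{-c})$ and, for every $H$ and $M$,
\begin{equation}
\label{eq:criterion}
\Pi_{E_H,M'}(R_H)u=O\bigl(\rho_H^M(x\xt\rho)^{-c}\bigr)\quad\text{for some }M'.
\end{equation}
One may then take $M'=M$, with $c$ depending only on the index sets, and these bounds define the Fr\'echet topology.

\begin{defn}
An amplitude $a(p,\pt,\theta)$, $\theta\in\R^N$, is \emph{polyhomogeneous on $Z$} if it is so for $|\theta|\geq1$, with $\rho=1/|\theta|$, and if for bounded $\theta$ it is smooth in $\theta$ and polyhomogeneous in $x$ and $\xt$ with index sets $E_{\lf}$ and $E_{\rf}$. We write $\cA$ for the class with
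\[
E_{\lf}=E_{\rf}=\cI,\qquad E_{\lcf_\pm}=E_{\scf}=F_1,\qquad E_\infty=\N .
\]
\end{defn}

In the interior of $X\times X$, an element of $\cA$ is a classical symbol of order $0$. The definition is unchanged if $\rho$ is multiplied by a positive smooth function of $p$, $\pt$ and $\theta/|\theta|$.

\begin{lem}
\label{lem:calculus}
Polyhomogeneity on $Z$ is preserved by transposition, change of coordinates and composition of pseudodifferential symbols, by the reduction of a conormal amplitude to a symbol, and by
\[
(a,b)\mapsto e^{-i\phi}a(y,D_y)(e^{i\phi}b),
\]
where $\phi$ is a phase function with $d_y\phi\neq0$ on the conic support of $b$. For the bilinear operations the index sets add. The usual asymptotic formulas hold, and a remainder that is ordinarily $M$ orders lower gains a factor $\rho^M$.

A linear map that is continuous from each symbol space $S^k$ to $C^\infty$ takes polyhomogeneous amplitudes to functions polyhomogeneous in $x$ and $\xt$, with index sets $E_{\lf}$ and $E_{\rf}$.
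\end{lem}

\begin{proof}
Consider a bilinear operation $T$; the linear ones are simpler. We treat the variables $t,\ttl$ in $\phi$ as independent parameters and restore their values at the end. This is allowed because they are smooth functions on $Z$. Then $x\pd_x$ and $\xt\pd_{\xt}$ act on $T(a,b)$ by the Leibniz rule.

In the ordinary calculus, $T$ is continuous $S^k\times S^{k'}\to S^{k+k'}$. It equals a finite sum of products of derivatives of $a$ and $b$, composed with homogeneous maps and with homogeneous coefficients, plus a remainder that is continuous into $S^{k+k'-M}$; see \cite[Chapter 18]{H} and \cite[Chapter VIII]{T}. The finite sum is polyhomogeneous with the stated index sets. The remainder is $O(\rho^M(x\xt\rho)^{-2c})$. At the four faces where $\rho$ vanishes we have $\rho\leq C\rho_H$, so \eqref{eq:criterion} holds there.

At $\lf$, expand $a$ in $x/\rho$ and collect the powers of $x$ and $\log x$:
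\[
a=\sum_{\Re z\leq M}x^z(\log x)^la_{zl}+O\bigl((x/\rho)^M(x\xt\rho)^{-c}\bigr),\qquad a_{zl}=O\bigl(\rho^{-\Re z}(\xt\rho)^{-c}\bigr).
\]
The $a_{zl}$ do not depend on $x$, and $c$ does not depend on $M$. This holds for $x\leq\rho$ by definition, and for $x\geq\rho$ because each term then satisfies the bound on the remainder. Expand $b$ in the same way. By continuity of $T$, in $x\leq\rho$ we have
\[
T(a,b)=\sum x^{z+z'}(\log x)^{l+l'}T(a_{zl},b_{z'l'})+O\bigl((x/\rho)^M(x\xt\rho)^{-c'}\bigr),
\]
with $c'$ independent of $M$. Terms with $\Re(z+z')>M$ belong to the remainder, and the others are annihilated by the polynomial in \eqref{eq:criterion}. This proves \eqref{eq:criterion} at $\lf$, and the proof at $\rf$ is the same. The argument applies equally to $\rho^{-M}$ times the $M$th remainder of $T$.

For the last statement, apply the map to $\Pi_{E_{\lf},M}(x\pd_x)a=O(x^M\rho^{-M}(x\xt\rho)^{-c})$. The result is $O(x^M(x\xt)^{-c})$, and similarly in $\xt$.
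\end{proof}

Functions independent of $\xt$ live on the blow-up of the $(x,\rho)$ quadrant at its corner, whose faces we call $\lf$, $\lcf$ and $\infty$. Let $\Psi(E,F,k)$ consist of the families $A(t)$, $|t|<1$, of pseudodifferential operators on $\Sigma$ whose local symbols have index sets $E$, $F$ and $k+\N$ at these faces, and whose kernels off the diagonal are polyhomogeneous in $t$ with index set $E$. Thus $A(t)$ has order $-k$. The elements of $\Psi(E,\emptyset,\infty)$ are the families of smoothing operators that are polyhomogeneous in $t$ with index set $E$; we call them \emph{residual}.

A symbol of class $\Psi(\cI,F_1,0)$ lifts to $Z$ with index set $\cI$ at $\lf$, $F_1$ at $\lcf_+$ and $\scf$, and $\N$ elsewhere. Since $F_1+F_1=F_1$, its product with a symbol of the same class in $(\xt,\rho)$ lies in $\cA$.

\section{Outline of the construction}
\label{sec:outline}

We look for solutions of the form $A(t)W_\pm(t)$. We have $x^2L(AW_\pm)=(\cP A)W_\pm$, where
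\begin{equation}
\label{eq:P}
\cP A=x^2\bigl(\pd_t^2A\pm2i(\pd_tA)Q\pm iA\,\pd_tQ+[Q^2,A]+VA\bigr).
\end{equation}
The function $x/\rho$ has order $1$ at $\lf$, order $0$ at $\lcf$ and order $-1$ at $\infty$. Lemma~\ref{lem:calculus} therefore shows that $\cP$ maps $\Psi(E,F,k)$ to $\Psi(E,F,k-1)$. It also gives the leading part of $\cP$ at each face.

At $\infty$, the operator $\cP$ acts on principal symbols as $\pm2ix^2q\,\cT$, where
\[
\cT=\pd_t\mp H_q+\frac{\pd_tq}{2q}.
\]

At $\lcf$ we use the variables $\rho=1/q|_{x=0}$ and $\tau=x/\rho$, together with coordinates on $S^*\Sigma$. Let $\sigma=\pm dx/dt\in\{1,-1\}$. Taylor expansion in $x=\rho\tau$ shows that $\cP$ acts on expansions at $\lcf$ as
\begin{equation}
\label{eq:N}
\cN_\sigma+\sum_{j\geq1}\rho^j\cN^{(j)},\qquad
\cN_\sigma=\tau^2\pd_\tau^2+2i\sigma\tau^2\pd_\tau+\tfrac14-\nu^2 .
\end{equation}
The $\cN^{(j)}$ are differential operators in $\tau\pd_\tau$, $\rho\pd_\rho$ and the variables of $S^*\Sigma$, with coefficients polynomial in $\tau$.

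At $\lf$ the leading part is the indicial operator, so
\begin{equation}
\label{eq:gain}
\cP:\Psi(\cI,F,k)\to\Psi(\cI+1,F,k-1).
\end{equation}

The equation $\cN_\sigma v=0$ is a form of Bessel's equation. Set
\[
\hk_\pm(\tau)=(\pi\tau/2)^{1/2}e^{\mp i(\tau-\pi\nu/2-\pi/4)}H^{\pm}_\nu(\tau),
\]
where $H^+_\nu=H^{(1)}_\nu$ and $H^-_\nu=H^{(2)}_\nu$ are the Hankel functions. The $\hk_\pm$ are smooth functions of $1/\tau$ at $\tau=\infty$, with value $1$ there \cite[Section 10.17]{NIST}. The kernel of $\cN_\sigma$ is spanned by $\hk_\sigma$ and $e^{-2i\sigma\tau}\hk_{-\sigma}$. In particular, only the multiples of $\hk_\sigma$ are polyhomogeneous at $\tau=\infty$.

\begin{prop}
\label{prop:A}
There are $A_\pm\in\Psi(\cI,F_1,0)$ such that $U_\pm=A_\pm W_\pm$ satisfies $LU_\pm=0$. The principal symbol $a_0$ of $A_\pm$ is smooth and positive on $[-1,1]\times S^*\Sigma$ and equals $1$ at $t=0$. The symbol of $A_\pm$ restricts to $a_0\hk_\sigma(\tau)$ on $\lcf$.
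\end{prop}

We prove this in the next two sections, for a fixed sign. We first remove the error at $\infty$ by solving transport equations. We then remove it at $\lcf$ by inverting $\cN_\sigma$. What remains is residual, and Lemma~\ref{lem:cauchy} removes it exactly, with no loss in the index sets.

\section{The transport equations}
\label{sec:transport}

The flow of $\pd_t\mp H_q$ is smooth and homogeneous on $[-1,1]\times(T^*\Sigma\setminus0)$. Hence the solution of $\cT a_0=0$ with $a_0|_{t=0}=1$ is smooth, positive and homogeneous of degree $0$. Along the flow, $a_0^{-1}\cT a_0$ is differentiation in $t$.

Fix a quantization $\Op$ on $\Sigma$ and a smooth function $\chi$ that vanishes near $0$ and equals $1$ near $\infty$. Let $F^k=\{(j,l)\in F_1:l\leq k\}$.

\begin{lem}
\label{lem:transport}
There are functions $a_k$, homogeneous of degree $-k$ in $\eta$ and polyhomogeneous in $x$ with index set $F^k-k$, such that $A_k=\Op(\chi(xq)a_k)\in\Psi(\emptyset,F^k,k)$ and
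\[
\cP(A_0+\dots+A_k)\in\Psi(\emptyset,F^k,k).
\]
Each $a_k$ is a polynomial in $\lambda$.
\end{lem}

\begin{proof}
The case $k=0$ holds because $\cT a_0=0$. Assume the statement for $k-1$, and let $e$ be the principal symbol of the error. It is homogeneous of degree $1-k$. Since $\rho/x$ defines $\infty$ near that face, $e$ has index set $F^{k-1}+1-k$ in $x$. Let $a_k$ solve
\begin{equation}
\label{eq:transport}
\pm2iq\,\cT a_k=-x^{-2}e,\qquad a_k|_{t=0}=0 .
\end{equation}
Along the flow we must integrate terms $x^{j-k-1}(\log x)^l$ with $l\leq\min(j,k-1)$. The power of the logarithm increases only when $j=k$, and it then becomes at most $k$. The constant of integration corresponds to $(j,l)=(k,0)$. So $a_k$ has index set $F^k-k$, and adding $A_k$ cancels $e$. The dependence on $\lambda$ is polynomial because $V$ is affine in $\lambda$.
\end{proof}

Summing the symbols $\chi(xq)a_k$ asymptotically at $\infty$, we obtain $A'\in\Psi(\emptyset,F_1,0)$ with $\cP A'\in\Psi(\emptyset,F_1,\infty)$.

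\section{The light cone face}
\label{sec:lcf}

\begin{lem}
\label{lem:bessel}
Let $e(\tau)$ have index set $\cI+1$ at $\tau=0$ and decrease rapidly, with all derivatives, as $\tau\to\infty$. Then $\cN_\sigma v=e$ has a unique rapidly decreasing solution. It has index set $\cI$ at $\tau=0$ and depends smoothly on parameters in $e$.
\end{lem}

\begin{proof}
Variation of parameters gives
\begin{equation}
\label{eq:variation}
2i\sigma v=\hk_\sigma\int^\tau\hk_{-\sigma}(s)e(s)\frac{ds}{s^2}
-e^{-2i\sigma\tau}\hk_{-\sigma}\int^\tau e^{2i\sigma s}\hk_\sigma(s)e(s)\frac{ds}{s^2}.
\end{equation}
The solution decreases rapidly exactly when both integrals start at $\infty$. The point $\tau=0$ is a regular singular point with indicial operator $(\tau\pd_\tau-\frac12)^2-\nu^2$, so every solution has index set $\cI$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
We start from $A'$. Suppose that the current error lies in $\Psi(\cI+1,F_1,\infty)$ and that its expansion at $\lcf$ begins at order $j$, with
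\[
\sum_{l\leq j}\rho^j(\log\rho)^le_l(\tau).
\]
These leading coefficients are invariantly defined functions of $\tau$ and of a point of $S^*\Sigma$, and they satisfy the hypotheses of Lemma~\ref{lem:bessel}. Solve $\cN_\sigma v_l=-e_l$, and quantize $\sum_l\rho^j(\log\rho)^lv_l$, cut off to small $x$ and $\rho$. This correction lies in $\Psi(\cI,F_1,\infty)$. By \eqref{eq:N} and \eqref{eq:gain}, the new error lies in $\Psi(\cI+1,F_1,\infty)$ and begins at order $j+1$.

We do this at both ends and sum the corrections asymptotically. The result is $A''\in\Psi(\cI,F_1,0)$ such that $\cP A''$ is residual with index set $\cI+1$. The same is true of $(\cP A'')W_\pm$, because $W_\pm^\top$ is a smooth family of operators on $C^\infty(\Sigma)$ for $t\in[-1,1]$. Solve
\[
x^2LR=(\cP A'')W_\pm
\]
with zero Cauchy data at $t=0$. Lemma~\ref{lem:cauchy}, with the right variable of the kernel as a parameter, shows that $R$ is residual with index set $\cI$. Then $A_\pm=A''-RW_\pm^{-1}$ satisfies $\cP A_\pm=0$.

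The restriction of its symbol to $\lcf$ is annihilated by $\cN_\sigma$ and is smooth at $\tau=\infty$ with value $a_0$. It therefore equals $a_0\hk_\sigma$.
\end{proof}

\begin{note}
\label{rem:nologs}
The corrections in this section introduce no new logarithms at $\lcf$. At a given end, $A_\pm$ thus has index set $\N$ at $\lcf$ if and only if no $a_k$ contains a logarithm there.
\end{note}

\section{The full fundamental solution}
\label{sec:full}

We can now prove the first part of Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:phase}
Let $\phi_j(p,\pt,\theta)$, $\theta\in\R^{N_j}$, be any finite family of nondegenerate phase functions, smooth up to the boundary, that together parametrize $\Lambda$ over $X\times X$. Then $E_+=1_{\{t>\ttl\}}G$ with
\[
G=(x\xt)^{\frac n2-1}\Bigl(\sum_j\int e^{i\phi_j}\langle\theta\rangle^{\frac{n-3-N_j}{2}}b_j\,d\theta+R\Bigr),
\]
where $b_j\in\cA$ and $R$ is polyhomogeneous on $X\times X$ with index set $\cI$ in both $x$ and $\xt$. The principal symbol of $(x\xt)^{1-n/2}G$ is smooth and nonvanishing on $\Lambda$, up to the boundary.
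\end{thm}

\begin{proof}
The Cauchy data of $(U_+,U_-)$ at $t=0$ form a matrix of classical pseudodifferential operators with principal symbol
$\left(\begin{smallmatrix}1&1\\ iq&-iq\end{smallmatrix}\right)$.
A parametrix for this matrix gives classical operators $B_{0,\pm}$ and $B_{1,\pm}$, with principal symbols $\frac12$ and $\pm(2iq)^{-1}$, such that
\[
\Phi_j-U_+B_{j,+}-U_-B_{j,-}
\]
has smoothing Cauchy data. By Lemma~\ref{lem:cauchy}, this difference is residual with index set $\cI$. We substitute in \eqref{eq:wronskian}. By the last part of Lemma~\ref{lem:calculus}, every term with a residual factor has the form required of $R$. Modulo such terms,
\[
S(t,\ttl)=\sum_{\alpha,\beta\in\{+,-\}}U_\alpha(t)C_{\alpha\beta}U_\beta(\ttl)^\top,\qquad
C_{\alpha\beta}=B_{1,\alpha}B_{0,\beta}^\top-B_{0,\alpha}B_{1,\beta}^\top .
\]

We claim that $C_{++}$ and $C_{--}$ are smoothing. Take $t=\ttl$ small and nonzero, so that $S=0$. The terms with $\alpha\neq\beta$ are pseudodifferential. The other two contain $W_\pm(t)C_{\pm\pm}W_\mp(t)^{-1}$, and their canonical transformations move the base point by $\mp2t\,\pd_\eta q+O(t^2)$. The three canonical relations are thus disjoint, and each of the last two terms must be smoothing. Since $U_\pm(t)$ is elliptic, the claim follows.

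Modulo terms of the form $R$, we are left with
\begin{equation}
\label{eq:factor}
S(t,\ttl)=\sum_\pm A_\pm(t)\,\bigl[W_\pm(t)C_{\pm\mp}W_\pm(\ttl)^{-1}\bigr]\,A_\mp(\ttl)^\top ,
\end{equation}
where $C_{\pm\mp}$ has principal symbol $\pm(2iq)^{-1}$. The bracket is an elliptic classical element of $I^{-3/2}(\Lambda_\pm)$ that extends across the boundary. Write it with the phase functions $\phi_j$, using amplitudes supported so near the critical sets that $d_y\phi_j$ and $d_{\yt}\phi_j$ do not vanish. Apply $A_\pm(t)$ in $y$ and $A_\mp(\ttl)$ in $\yt$ under the integral sign. By Lemma~\ref{lem:calculus} and the last paragraph of Section~\ref{sec:blowup}, the new amplitudes lie in $\langle\theta\rangle^{(n-3-N_j)/2}\cA$. The smooth remainder, and all terms that decrease rapidly in $\theta$, contribute to $R$. The principal symbol is multiplied by two positive factors $a_0$. The theorem now follows from \eqref{eq:duhamel}.
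\end{proof}

\begin{note}
\label{rem:conj}
The theorem applies to de Sitter space without modification. It also shows that the wave front set of $G$ over the interior is all of $\Lambda$. At a conjugate pair, the projection of $\Lambda$ to the base has rank less than $2n-1$ at some point. So $E_+$ cannot be conormal to a hypersurface near an interior conjugate pair.
\end{note}

\section{The double space}
\label{sec:double}

We now pass from phase space to $X\times X$. For a hypersurface $\{r=0\}$ as in Lemma~\ref{lem:regular}, we take $x$, $\xt$ and $r$ among the local coordinates. If $p$ or $\pt$ is an interior point, we replace $x$ or $\xt$ by $1$. Blow up $\{x=\xt=r=0\}$, and then $\{x=r=0\}$ and $\{\xt=r=0\}$. This is locally the full double space of \cite{B}. It consists of two copies of $Z$, with $\rho=|r|$, joined along the lift of $\{r=0\}$. Put
\[
\mu=\frac{x\xt}{x+\xt}.
\]
The neighborhood $\{|r|<2\mu\}$ of that lift is the product of an interval in $r/\mu$ with the blown-up $(x,\xt)$ quadrant, whose faces are $\lcf_\pm$ and $\scf$.

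A distribution is \emph{polyhomogeneous conormal} on this space if it is polyhomogeneous away from the lift of $\{r=0\}$ and, near the lift, is the sum of a polyhomogeneous function and an integral $\int e^{i\xi r/\mu}\beta(\xi)\,d\xi$. Here the \emph{conormal symbol} $\beta$ is a classical symbol of order $\frac n2-2$ with values in polyhomogeneous functions.

\begin{thm}
\label{thm:double}
\begin{enumerate}
\item[(i)] Away from the closure of $\LC$, the kernel $E_+$ is polyhomogeneous on $X\times X$ with index set $F_2$ in both $x$ and $\xt$.
\item[(ii)] Near a regular pair, $E_+$ is polyhomogeneous conormal with index sets
\[
F_2\ \text{at }\lf\text{ and }\rf,\qquad F_1\ \text{at }\lcf_\pm,\qquad F_1+\tfrac n2-1\ \text{at }\scf .
\]
\item[(iii)] Near a nonconjugate pair, $E_+$ is a sum of one polyhomogeneous conormal distribution for each sheet of $\LC$, with index sets
\[
F_2\ \text{at }\lf\text{ and }\rf,\qquad F_1\extcup F_2\ \text{at }\lcf_\pm,\qquad (F_1+\tfrac n2-1)\extcup(F_2+F_2)\ \text{at }\scf .
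\]
\end{enumerate}
\end{thm}

Here $E\extcup F$ is the extended union: it contains $E\cup F$ and all $(z,l+l'+1)$ with $(z,l)\in E$ and $(z,l')\in F$.

\begin{proof}
Away from the closure of $\LC$, either $E_+$ vanishes locally or it equals $G$. In the second case the phases are not stationary, and (i) follows from the last part of Lemma~\ref{lem:calculus}.

Near a nonconjugate pair we use the phase functions $r\theta$, $\theta\in\R$, in Theorem~\ref{thm:phase}. We multiply by a cutoff and remove the dependence of the amplitudes on $r$ by Lemma~\ref{lem:calculus}. The remainders are absorbed by taking their Fourier transforms in $r$. Then $(x\xt)^{1-n/2}E_+$ is locally a sum, over the sheets, of terms
\begin{equation}
\label{eq:K}
K=\int_\R e^{ir\theta}a(x,\xt,\theta)\,d\theta,\qquad a\in\langle\theta\rangle^{\frac n2-2}\cA .
\end{equation}
Write $a=|\theta|^{\frac n2-2}b_\pm(x,\xt,1/|\theta|)$ for $\pm\theta>0$. Let $f$ be a Schwartz function such that $1-f$ vanishes to infinite order at $0$. For $0<\ell\leq1$, split $K=K^\sharp+K^\flat$ by inserting $1-f(\ell\theta)$ and $f(\ell\theta)$ in \eqref{eq:K}. We will take $\ell=|r|$ where $|r|>\mu$, and $\ell=\mu$ where $|r|<2\mu$.

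\emph{The high frequencies.} We have
\[
K^\sharp=\ell^{1-\frac n2}\int e^{i\xi r/\ell}\beta(\xi)\,d\xi,\qquad
\beta(\xi)=(1-f(\xi))|\xi|^{\frac n2-2}\,b_{\sgn\xi}(x,\xt,\ell/|\xi|).
\]
Regard $\beta(\xi)$ as a function on $Z$, with $\ell$ in place of $\rho$. Dilation of $\rho$ commutes with every $R_H$, and it changes each weight in \eqref{eq:criterion} by at most a power of the dilation factor. For $\rho\geq1$, each of the bounds \eqref{eq:criterion} holds for $b_\pm$ up to a power of $\rho$. So for each seminorm of $\cA$ there is a $C$ such that this seminorm of $(\xi\pd_\xi)^jb_\pm(x,\xt,\ell/|\xi|)$ is at most $C_j(|\xi|+|\xi|^{-1})^C$, for all $j$. It follows that $\beta$ is a smooth function of $\xi\in\R$ with values in $\cA$, and a symbol of finite order in each seminorm.

For $\ell=|r|$, integration by parts shows that $\int e^{\pm i\xi}\beta\,d\xi$ converges in $\cA$. For $\ell=\mu$, the function $\beta$ is a classical symbol of order $\frac n2-2$ with polyhomogeneous values, because $b_\pm$ is smooth in $\rho/\mu=1/|\xi|$ down to $0$. The remaining factor is $(x\xt/\ell)^{n/2-1}$, and $x\xt/\ell$ has order $1$ at $\lf$, $\rf$ and $\scf$ and order $0$ at $\lcf_\pm$. Hence $(x\xt)^{n/2-1}K^\sharp$ has the form and the index sets stated in (ii).

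\emph{The low frequencies at a regular pair.} There is a Schwartz function $\psi$ supported in $[2,\infty)$ with $\int\psi=1$ and $\int s^j\psi(s)\,ds=0$ for all $j\geq1$. Indeed, \cite[Chapter VI, Section 3.2]{St} gives a rapidly decreasing function on $[1,\infty)$ with these moments, and a smooth average of its dilates by factors in $[2,3]$ has the required properties. Take $f=\hat\psi$. Then
\[
K^\flat(r)=\int K(r-\ell s)\psi(s)\,ds .
\]
Since $K$ is supported in $\{r\geq0\}$, this vanishes for $r<2\ell$, and so for both choices of $\ell$. This proves (ii).

\emph{The low frequencies in general.} Take $f\in C_c^\infty(\R)$. Then $K^\flat=\int f_w(\ell\theta)a\,d\theta$, where $f_w(\xi)=e^{iw\xi}f(\xi)$ and $w=r/\ell$ is bounded. We treat $w$ as a parameter and verify \eqref{eq:criterion} in the variables $(x,\xt,\ell)$. Put $\rho=\langle\theta\rangle^{-1}$. On the support of the integrand $\ell\leq C\rho$, and the integration costs only a fixed power of $\ell$. At $\lf$ and $\rf$ the bound is inherited from $a$, since $\rho_H(x,\xt,\rho)\leq C\rho_H(x,\xt,\ell)$ for these faces.

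Let $H$ be one of the other faces. The field $\ell\pd_\ell$ can be made to act either on $f_w$, as $\xi\pd_\xi$, or on $a$, as $-1-\theta\pd_\theta$. Acting on $a$, the operator $\Pi_{E_H,M}(R_H+\frac n2-1)$ gains the factor $\rho_H(x,\xt,\rho)^M$ in the integrand. The operators
\[
\Pi_{\N,M}(\ell\pd_\ell),\qquad \Pi_{\cI,M}(x\pd_x),\qquad \Pi_{\cI,M}(\xt\pd_{\xt}),
\]
the first acting on $f_w$, gain in addition the $M$th powers of
\[
\frac{\ell}{\rho},\qquad \frac{x}{x+\rho},\qquad \frac{\xt}{\xt+\rho},
\]
respectively. Consider only those of the three whose variable vanishes on $H$. The formulas for $\rho_H$ show that, for $\ell\leq C\rho$, each corresponding ratio times $\rho_H(x,\xt,\rho)$ is at most $C'\rho_H(x,\xt,\ell)$.

Let $E'_H$ be $\N$, $\cI$ or $\cI+\cI$ according as $H$ is $\infty$, $\lcf_\pm$ or $\scf$. For large $M'$, the polynomial $\Pi_{E'_H,M'}(R_H)$ lies in the ideal generated by the operators under consideration, as one sees from the Jordan form of $R_H$ on the quotient ring. Thus \eqref{eq:criterion} holds for $K^\flat$ at $H$ with index set $(E_H+1-\frac n2)\extcup E'_H$. Setting $\ell=|r|$ or $\ell=\mu$ and multiplying by $(x\xt)^{n/2-1}$ proves (iii).
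\end{proof}

\begin{note}
The exponents at $\scf$ in (ii) differ from those listed in \cite[Section 15]{B}, where the variable transverse to the cone is taken to be $r/(x\xt)$ rather than $r/\mu$. Our leading exponent is attained: by Theorem~\ref{thm:phase}, the principal conormal symbol of $E_+$ is a nonvanishing multiple of $(x+\xt)^{n/2-1}|\xi|^{n/2-2}$.
\end{note}

\section{The front face}
\label{sec:front}

It remains to treat the boundary of the diagonal. We blow it up, which creates the front faces $\ff_\pm$, and then blow up the boundary of the light cone as before.

\begin{thm}
\label{thm:front}
Near the lifted diagonal, $E_+$ is a paired Lagrangian distribution associated to the conormal bundle of the diagonal and its forward flowout, smooth down to $\ff_\pm$. Near the rest of $\ff_\pm$ it has the form in Theorem~\ref{thm:double}(i) and (ii), with index set $\N$ at $\ff_\pm$.
\end{thm}

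\begin{proof}
Over the interior, the first statement is due to Melrose and Uhlmann \cite{MU}. Near $\ff_+$, the support of $E_+$ lies in $\{x\leq\xt,\ |y-\yt|\leq C\xt\}$. It is covered by the coordinates
\[
s=x/\xt,\qquad z=(y-\yt)/\xt,\qquad \epsilon=\xt,\qquad \yt .
\]
For fixed $(\epsilon,\yt)$, the metric in the variables $(s,z)$ is
\[
g_{\epsilon,\yt}=s^{-2}\bigl(-ds^2+h_{ij}(\epsilon s,\yt+\epsilon z)\,dz^idz^j\bigr),
\]
which is smooth in $(\epsilon,\yt)$ down to $\epsilon=0$. Outside $\{s\leq2,\ |z|\leq2C\}$, interpolate to the constant coefficients $h_{ij}(0,\yt)$, make $z$ periodic with a large period, and attach a past end. This gives a smooth family of spaces of the form in Section~\ref{sec:ads}; the length of the time interval plays no role. By finite speed of propagation,
\[
E_+(\epsilon s,\yt+\epsilon z;\epsilon,\yt)=E_+^{\epsilon,\yt}(s,z;1,0),
\]
where $E_+^{\epsilon,\yt}$ is the forward fundamental solution for $g_{\epsilon,\yt}$.

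At $\epsilon=0$ the conformal metric is flat. So for small $\epsilon$, every point of the forward light cone of $(1,0)$ other than the vertex forms a regular pair with $(1,0)$. We apply Theorem~\ref{thm:double} with $(\epsilon,\yt)$ as parameters and with the right point fixed in the interior. Smoothness in $\epsilon$ is smoothness at $\ff_+$, so this proves the second statement.

Near $(s,z)=(1,0)$ we have a smooth family of wave operators with smooth coefficients. The construction of \cite[Proposition 6.6]{MU}, with parameters as in \cite[Section 11]{B}, gives a paired Lagrangian forward parametrix. Its difference from $E_+^{\epsilon,\yt}$ is smooth for $s>1$ and solves a wave equation with smooth right side. The difference is therefore smooth in all variables.

Finally, $G(p,\pt)=-G(\pt,p)$ by \eqref{eq:wronskian}. Exchanging the factors and reversing time gives the statements at $\ff_-$.
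\end{proof}

Theorems~\ref{thm:phase}, \ref{thm:double} and \ref{thm:front}, together with Lemma~\ref{lem:regular}, prove Theorem~\ref{thm:main}.

\section{Logarithmic terms}
\label{sec:logs}

In this section we prove Theorem~\ref{thm:logs}. Consider a regular pair with $p\in Y_+$ and $\pt$ in the interior. Every null geodesic contains such pairs. By \eqref{eq:factor} and Lemma~\ref{lem:calculus}, the term of degree $\frac n2-2-k$ in the conormal symbol of $E_+$ has the form
\begin{equation}
\label{eq:readoff}
x^k\bigl(\varphi_k\,a_k+D_{k,k-1}a_{k-1}+\dots+D_{k,0}a_0\bigr),
\end{equation}
evaluated on $\Lambda$. Here $\varphi_k$ is smooth and nonvanishing, and the $D_{k,j}$ are differential operators in $(y,\eta)$ with smooth coefficients. The two signs of $\xi$ correspond to $A_+$ and $A_-$. It therefore suffices to find the logarithms in the $a_k$.

\begin{proof}[Proof of Theorem~\ref{thm:logs}(a)]
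Let $a_0c_k$ be the coefficient of $(\log x)^k$ in $a_k$. It is a formal power series in $x$ by Lemma~\ref{lem:transport}, and $c_0=1$. The right side of \eqref{eq:transport} contains no $(\log x)^k$, so $c_k$ is constant along the flow. Its terms containing $(\log x)^{k-1}$ come only from $a_{k-1}$, and by \eqref{eq:P} their coefficient is $-Va_0c_{k-1}$ plus a power series. Divide \eqref{eq:transport} by $qa_0$ and compare the coefficients of $x^{-1}(\log x)^{k-1}$ along a bicharacteristic. This gives
\[
2i\sigma k\,c_k=-c_{k-1}\Res_{x=0}(V/q).
\]
Along the bicharacteristic, $q^{-1}dq/dx=-\frac12h_1(\omega,\omega)$ at $x=0$. Also $\pd_x\log m=\frac14\tr_{h_0}h_1$ there. By \eqref{eq:V}, the residue is $\kappa(\omega)/q$, and so at $x=0$
\[
c_k=\frac1{k!}\Bigl(\frac{i\sigma\kappa(\omega)}{2q}\Bigr)^k .
\]
The functions $a_0,\dots,a_{k-1}$ contain no $(\log x)^k$, so the claim follows from \eqref{eq:readoff}.
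\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logs}(b)]
By Remark~\ref{rem:nologs}, it suffices to show that no $a_k$ contains a logarithm at $Y_+$. The proofs in Sections~\ref{sec:full}--\ref{sec:front} then apply with $\N$ in place of $F_1$ at $\lcf_+$. The coefficients of the logarithms are polynomials in $\lambda$, so we may assume that $\nu\in\frac12+\N$.

For an even metric, the coefficients of $x^2L$ are even in $x$. In a formal solution, the terms $x^{1/2-\nu+j}$ with $j$ odd and $j<2\nu$ therefore vanish. Since $2\nu$ is odd, no logarithm is generated at $x^{1/2+\nu}$. So smooth solutions contain no logarithms at $Y_+$, and $A_\pm=U_\pm W_\pm^{-1}$ contains none at $\lf$.

Write the expansion of a local symbol of $A_\pm$ at $\lcf$ as $\sum\rho^k(\log\rho)^lv_{kl}(\tau)$. We show by induction on $k$ that each $v_{kl}$ is a Laurent polynomial in $\tau$. By \eqref{eq:N} and the inductive hypothesis, $\cN_\sigma v_{kl}$ is one. For our values of $\nu$, the functions $\hk_\pm$ are polynomials in $1/\tau$. So \eqref{eq:variation} shows that $v_{kl}$ is a Laurent polynomial plus
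\[
c\,\hk_\sigma\log\tau+e^{-2i\sigma\tau}\hk_{-\sigma}\Bigl(c'\int_1^\tau e^{2i\sigma s}\frac{ds}{s}+c''\Bigr).
\]
The coefficient of $\log\tau$ at $\tau=0$ is $c\,\hk_\sigma+c'e^{-2i\sigma\tau}\hk_{-\sigma}$. It vanishes, so $c=c'=0$. Since $v_{kl}$ is polyhomogeneous at $\tau=\infty$, also $c''=0$. This completes the induction.

The symbol has index set $\N$ at the face $\infty$. For each $k$ and fixed $x>0$, the sum $\sum_l\rho^k(\log\rho)^lv_{kl}(x/\rho)$ is therefore smooth at $\rho=0$. As the $v_{kl}$ are Laurent polynomials, this forces $v_{kl}=0$ for $l\geq1$. Hence $A_\pm$ has no logarithms at $\lcf$, and neither do the $a_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logs}(c)]
Suppose that the conormal symbol has no logarithms. Then no $a_k$ has any. Otherwise, take the first $a_k$ that does. Its coefficient of $\log x$ solves $\cT c=0$, so it is nonzero at $x=0$ on some bicharacteristic, and it appears in \eqref{eq:readoff}. Choose the sign for which $\sigma=1$ at $Y_+$, and call the corresponding operator $A$. It has index set $\N$ at $\lcf$.

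Let $x^{2k+1}h_{2k+1}$ be the first nonzero odd term of $h$. Choose an even metric $h^e$ with $h-h^e=x^{2k+1}h_{2k+1}+O(x^{2k+2})$, and mark the objects belonging to it with $e$. Put
\[
b=h_{2k+1}(\omega,\omega),\qquad \vartheta=\tfrac14(2k+1)(n-2-2k)\tr_{h_0}h_{2k+1}.
\]
To leading order, $q-q^e=-\frac12bx^{2k+1}q$, and $V-V^e=\vartheta x^{2k-1}$ by \eqref{eq:V}. The series \eqref{eq:N} for the two metrics thus agree through order $2k$. At order $2k+1$ they differ by $\tau^2\mathcal{M}$, where
\[
\mathcal{M}=-\tfrac{ib}{2}\bigl(2\tau^{2k+1}\pd_\tau+(2k+1)\tau^{2k}\bigr)+\vartheta\tau^{2k-1}.
\]

By (b), $A^e$ has no logarithms at $\lcf$. We may replace it by $A^eB(t)$, where $B(t)=W^e(t)B(0)W^e(t)^{-1}$. By Egorov's theorem, $B(t)$ is a smooth classical family whose value at $t=1$ can be chosen freely. The product still solves the equation and has no logarithms. If the expansions of $A$ and $A^eB$ at $\lcf$ first differ at an order $j\leq2k$, the difference is annihilated by $\cN_1$ and so is a multiple of $\hk_+$. We remove it by adding a term of order $-j$ to $B(1)$. After finitely many steps the difference begins with $\rho^{2k+1}v(\tau)$, where
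\[
\tau^{-2}\cN_1v=-a_0\mathcal{M}\hk_+
\]
and $v$ has an expansion in integer powers of $\tau$ at infinity. Now
\[
\tau^{-2}\hk_-\cN_1v=(\hk_-v'-\hk_-'v+2i\hk_-v)' .
\]
Hence the coefficient of $\tau^{-1}$ in the expansion of $\hk_-\mathcal{M}\hk_+$ at infinity must vanish.

We compute this coefficient. The Wronskian of the Hankel functions gives $\hk_-\hk_+'-\hk_+\hk_-'=2i(1-\hk_+\hk_-)$. Modulo the derivative of a multiple of $\tau^{2k+1}\hk_+\hk_-$, we therefore have
\[
\hk_-\mathcal{M}\hk_+\equiv b\,\tau^{2k+1}(1-\hk_+\hk_-)+\vartheta\,\tau^{2k-1}\hk_+\hk_- .
\]
The classical expansion of $H^{(1)}_\nu H^{(2)}_\nu=J_\nu^2+Y_\nu^2$ is \cite[Section 10.18]{NIST}
\[
\hk_+\hk_-\sim\sum_{j\geq0}d_j\tau^{-2j},\qquad d_j=\prod_{l=1}^j\frac{2l-1}{2l}\Bigl(\nu^2-\bigl(l-\tfrac12\bigr)^2\Bigr).
\]
It holds for complex $\nu$ because the coefficients are polynomials in $\nu$. We conclude that $\vartheta d_k=b\,d_{k+1}$ for every $\omega$.

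Since $\nu^2-\frac14\notin\Z$, no $d_j$ vanishes. At each point of $Y_+$, the number $b$ is then independent of $\omega$, so that $\tr_{h_0}h_{2k+1}=(n-1)b$. At a point where $h_{2k+1}\neq0$, we obtain
\[
\nu^2-\tfrac14=k(k+1)+\tfrac12(k+1)(n-1)(n-2-2k).
\]
The right side is an integer, which is a contradiction.
\end{proof}

\section{The scattering operator}
\label{sec:scattering}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
We identify solutions of $L$ with solutions of $P$ through the factor $x^{n/2-1}m^{-1}$. The data $\cD$ are related to the coefficients in Lemma~\ref{lem:cauchy}(b) by an invertible triangular matrix of operators. At each end, $\cD$ is thus a continuous bijection from smooth Cauchy data onto $C^\infty(\Sigma)^2$. By the open mapping theorem, $\cS$ is continuous on $C^\infty(\Sigma)^2$.

Fix an end $t_0=\pm1$, and write
\[
U_\pm(t)=A_\pm(t)\bigl[W_\pm(t)W_\pm(t_0)^{-1}\bigr]W_\pm(t_0).
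\]
The coefficient of $x^j$ in the Taylor series of the bracket is a classical pseudodifferential operator with principal symbol $(i\sigma q)^j/j!$. The joint expansion at $\lf\cap\lcf$ shows that the coefficient of $x^z(\log x)^l$ in $A_\pm$ is pseudodifferential, and that its symbol has an expansion in terms $q^{z-j}(\log q)^{l'}$, $j\geq0$. By Proposition~\ref{prop:A}, the terms with $j=0$ are those of $a_0\hk_\sigma(xq)$. The leading symbols of the coefficients of $m^{-1}U_\pm(t)W_\pm(t_0)^{-1}$ can therefore be read from
\[
m^{-1}a_0\,w_\sigma(xq),\qquad w_\sigma(\tau)=e^{i\sigma\tau}\hk_\sigma(\tau),
\]
with $m$, $a_0$ and $q$ evaluated at $t_0$.

The functions $w_{1}$ and $w_{-1}$ are independent solutions of
\[
\bigl((\tau\pd_\tau-\tfrac12)^2-\nu^2+\tau^2\bigr)w=0 .
\]
Let $c^\sigma_+$ be the coefficient of $\tau^{1/2+\nu}$ in $w_\sigma$, and let $c^\sigma_-$ be that of $\tau^{1/2-\nu}$ (of $\tau^{1/2}\log\tau$ if $\nu=0$). The two vectors $(c^\sigma_-,c^\sigma_+)$ are independent. The Frobenius recursion shows that the coefficient of $\tau^{1/2+\nu}\log\tau$ is $\gamma_\nu c^\sigma_-$. Substituting $\tau=xq$, we find that $u_-$ and $u_+$ have leading symbols
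\[
m^{-1}a_0\,q^{\frac12-\nu}c^\sigma_-\qquad\text{and}\qquad m^{-1}a_0\,q^{\frac12+\nu}\bigl(c^\sigma_++\gamma_\nu c^\sigma_-\log q\bigr).
\]
The correction in $\cD$ cancels the logarithm. Hence
\[
\cD\circ(U_+,U_-)=\mathbf{B}_{t_0}\mathbf{W}(t_0),\qquad \mathbf{W}=\operatorname{diag}(W_+,W_-),
\]
where $\mathbf{B}_{t_0}$ is a matrix of pseudodifferential operators whose principal symbol has the columns $m^{-1}a_0q^{1/2}(c^\sigma_-,c^\sigma_+)^\top$. It is elliptic of order $\frac12$, and logarithms occur only in its lower order terms.

By the definition of $\cS$, we have $\cS\mathbf{B}_{-1}=\mathbf{B}_1\mathbf{W}(1)\mathbf{W}(-1)^{-1}$. If $\mathbf{B}'$ is a parametrix for $\mathbf{B}_{-1}$, then
\[
\cS=\mathbf{B}_1\mathbf{W}(1)\mathbf{W}(-1)^{-1}\mathbf{B}'+\cS(I-\mathbf{B}_{-1}\mathbf{B}').
\]
The last term is smoothing, because $\cS$ is continuous on $C^\infty(\Sigma)^2$. The first is a Fourier integral operator of order $0$ associated to the flows of $\pd_t\mp H_q$ from $t=-1$ to $t=1$, and it is bounded on every Sobolev space. Exchanging the two ends gives the same conclusion for $\cS^{-1}$.
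\end{proof}

\begin{thebibliography}{99}

\bibitem{B} D. Baskin, \emph{A parametrix for the fundamental solution of the Klein-Gordon equation on asymptotically de Sitter spaces}, J. Funct. Anal. 259 (2010), 1673--1719; arXiv:0905.0447.

\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{BLP} A. Bove, J. E. Lewis and C. Parenti, \emph{Parametrix for a characteristic Cauchy problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 1--42.

\bibitem{C} S. Cicortas, \emph{Scattering for the wave equation on de Sitter space in all even spatial dimensions}, arXiv:2309.07342.

\bibitem{D} J. J. Duistermaat, \emph{Fourier integral operators}, Birkh\"auser, 1996.

\bibitem{DH} J. J. Duistermaat and L. H\"ormander, \emph{Fourier integral operators. II}, Acta Math. 128 (1972), 183--269.

\bibitem{Ge} R. Geroch, \emph{Domain of dependence}, J. Math. Phys. 11 (1970), 437--449.

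\bibitem{Gu} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 1--37.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.

\bibitem{Ma} R. Mazzeo, \emph{Elliptic theory of differential edge operators. I}, Comm. Partial Differential Equations 16 (1991), 1615--1664.

\bibitem{Me} R. B. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992), no.~3, 51--61.

\bibitem{MU} R. B. Melrose and G. A. Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. 32 (1979), 483--519.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

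\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{T} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton University Press, 1981.

\bibitem{U} M. Usula, \emph{Boundary value problems for $0$-elliptic operators}, Ars Inveniendi Analytica (2026), Paper No.~4; arXiv:2412.06084.

\bibitem{V} A. Vasy, \emph{The wave equation on asymptotically de Sitter-like spaces}, Adv. Math. 223 (2010), 49--97; arXiv:0706.3669.

\bibitem{VW} A. Vasy and M. Wrochna, \emph{Quantum fields from global propagators on asymptotically Minkowski and extended de Sitter spacetimes}, Ann. Henri Poincar\'e 19 (2018), 1529--1586; arXiv:1512.08052.

\bibitem{YG} K. Yagdjian and A. Galstian, \emph{Fundamental solutions for the Klein-Gordon equation in de Sitter spacetime}, Comm. Math. Phys. 285 (2009), 293--344.

\end{thebibliography}

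\end{document}
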